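\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

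\title[Asymptotic independence of linear systems]{Asymptotic independence of linear systems of arbitrary complexity over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soe and Souza proved that, for subsets $A$ of a finite field, constraints of the form `\emph{$A^r$ has no solution to a given linear equation}' are asymptotically independent of each other and of the constraint `\emph{$A$ is product-free}'.
We extend this from single equations to arbitrary finite families of linear and multiplicative systems of finite complexity, in every characteristic, and we determine exactly which exponents are allowed.
In large characteristic, independence holds for all constraints of complexity at most $k_i$ on the sets $A^{r_i}$ if and only if the progressions $\{r_i,2r_i,\dotsc,k_ir_i\}$ are pairwise disjoint.
In every characteristic, constraints of finite complexity on $A$ and on $A^{-1}$ are independent.
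\end{abstract}

\maketitle

\section{Introduction}

The position of a random residue $x$ in the interval $[1,p-1]$ says almost nothing about the position of $x^2$, about the position of $x^{-1}$, or about whether $x$ is a square modulo the prime $p$.
This follows from the classical bounds for Gauss and Kloosterman sums.
The first of these statements is fragile, since an observer who sees the quadratic phases of $x$, and not only the linear ones, knows where $x^2$ lies.
We will see that the other two survive at every order.

We use this to study sets that avoid several systems of equations at once.
A single linear equation is sensitive only to Fourier coefficients, whereas a system can be sensitive to structure of any order.

\subsection{Sets without solutions to linear systems}

A \emph{linear system} is a consistent system of equations $\Theta x=b$ over $\FF_q$ in variables $x_1,\dotsc,x_v$.
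Following Green and Tao~\cite{GT}, it has \emph{complexity at most $k$} if, for every $l$, the variables other than $x_l$ can be split into $k+1$ possibly empty classes so that, for each class, some solution of $\Theta x=0$ vanishes on the class and has $x_l\neq0$.
The complexity is finite exactly when the system implies no non-trivial equation in one or two variables.
A single equation with at least three non-zero coefficients has complexity $1$.

A \emph{multiplicative system} is a consistent system $\prod_l x_l^{\Theta_{jl}}=b_j$ in $\FF_q^\times$, where $\Theta$ is an integer matrix.
Its complexity is that of $\Theta x=0$ over $\QQ$.

A \emph{linear constraint} is a finite, possibly empty, family $\cL$ of linear systems, and a \emph{multiplicative constraint} is defined likewise.
A constraint has complexity at most $k$ if all its members do.
It has \emph{size at most $s$} if it has at most $s$ members, each with at most $s$ variables and $s$ equations, and, in the multiplicative case, with $|\Theta_{jl}|\leq s$.
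A set $A$ is \emph{$\cL$-free} if no member of $\cL$ has a solution with all its coordinates in $A$.
We write $d_\cL(\FF_q)$, or $d_\cL(\FF_q^\times)$, for the largest density of an $\cL$-free set.\footnote{For a fixed family of homogeneous integer systems of finite complexity, Candela and Sisask~\cite{CSi} showed that $d_\cL(\FF_p)$ converges as $p\to\infty$. We do not need convergence, and our coefficients may depend arbitrarily on $q$.}
For $A\subseteq\FF_q^\times$ and $r\in\ZZ$, let $A^r=\{a^r:a\in A\}$.

\subsection{Self-inverse sets}

Bienvenu, Hennecart, and Shkredov~\cite{BHS} asked how large a sum-free set $A\subseteq\FF_p$ with $A=A^{-1}$ can be.
Benjamin~\cite{Ben} found the asymptotic density $1/4$ in $\FF_{2^d}$, and Semchankau~\cite{Sem} found $1/9$ in $\FF_p$.
Soe and Souza~\cite{SS} then showed that, for every non-degenerate integer equation in at least three variables, the condition $A=A^{-1}$ squares the extremal density.
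Our first result shows that it does so for all systems of finite complexity.
Let $\cF_\cL^\times$ be the family of $\cL$-free sets $A\subseteq\FF_q^\times$ with $A=A^{-1}$.
For any family $\cF$ of subsets of $\FF_q$, write $d(\cF)=\max_{A\in\cF}|A|/q$.

\begin{theorem}\label{thm:inverse}
Let $\cL$ be a linear constraint over $\FF_q$ of finite complexity and bounded size.
Then, as $q\to\infty$,
\[
 d(\cF_\cL^\times)=d_\cL(\FF_q)^2+o(1),\qquad
 \log_2|\cF_\cL^\times|=\bigl(d_\cL(\FF_q)^2/2+o(1)\bigr)q.
\]
\end{theorem}

For example, fix $n\geq2$, and consider sets $A\subseteq\FF_{2^d}^\times$ such that $A\cup\{0\}$ contains no $n$-dimensional $\FF_2$-subspace.
Their largest density is $1-2^{1-n}$ for $d\geq n$, by a theorem of Bose and Burton~\cite{BB}.
The largest density of a self-inverse such set is therefore $(1-2^{1-n})^2+o(1)$.
Benjamin's $1/4$ is the case $n=2$.

Finite complexity cannot be dropped.
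For odd $q$, the equation $x_1+x_2=0$ has extremal density $1/2+o(1)$, with or without the condition $A=A^{-1}$.

\subsection{Asymptotic independence for powers and products}

Given non-zero integers $r_1,\dotsc,r_t$, linear constraints $\cL_1,\dotsc,\cL_t$, and a multiplicative constraint $\cL_0$, consider the family
\begin{equation}\label{eq:family}
 \cF=\bigl\{A\subseteq\FF_q^\times:\text{$A$ is $\cL_0$-free and $A^{r_i}$ is $\cL_i$-free for $1\leq i\leq t$}\bigr\}.
\end{equation}
The main theorem of Soe and Souza~\cite[Theorems 1.5 and 1.7]{SS} says that $d(\cF)$ and $q^{-1}\log_2|\cF|$ are both within $o(1)$ of the product of the individual extremal densities.
There, each $\cL_i$ with $i\geq1$ is one non-degenerate integer equation in at least three variables, $\cL_0$ is empty or is $x_1x_2=x_3$, and the $r_i$ are distinct and coprime to $q$.

For systems, it is not enough that the exponents be distinct.
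Over $\FF_p$, let $\cL_1$ forbid the configurations $(x+y,x-y,x,y)$ in $A$, and let $\cL_2$ forbid $x_1+x_2=2x_3+2x_4$ in $A^2$.
By the parallelogram law the second constraint implies the first, so $d(\cF)=d_{\cL_2}(\FF_p)+o(1)$.
This is not the product of the densities: a union bound gives $d_{\cL_1}(\FF_p)\leq3/4$, and the interval $(p/6,p/3)$ gives $d_{\cL_2}(\FF_p)\geq1/6-o(1)$.
The following definition captures all such obstructions.

\begin{definition}
For a prime $p$, let $D_p(k)$ be the set of positive integers that are sums of at most $k$ terms from $\{1,p,p^2,\dotsc\}$, with repetition allowed.
Let $D_0(k)=\{1,\dotsc,k\}$.
Two pairs $(r,k)$ and $(r',k')$ \emph{resonate in characteristic $p$} if $ar=a'r'$ for some $a\in D_p(k)$ and $a'\in D_p(k')$.
\end{definition}

Exponents of opposite signs never resonate.
If $k=k'=1$, resonance means that $r/r'$ is an integer power of $p$.
If $p>\max\{k|r|,k'|r'|\}$, then no carries occur when $a|r|$ and $a'|r'|$ are computed in base $p$.
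Comparing digits then shows that resonance in characteristic $p$ is the same as resonance in characteristic $0$.

\begin{theorem}\label{thm:main}
Fix positive integers $s,k_1,\dotsc,k_t$ and non-zero integers $r_1,\dotsc,r_t$.
Let $q\to\infty$ along prime powers in whose characteristic $(r_i,k_i)$ and $(r_j,k_j)$ do not resonate for any $i\neq j$.
Let $\cL_i$ be a linear constraint of complexity at most $k_i$ for $1\leq i\leq t$, and let $\cL_0$ be a multiplicative constraint of finite complexity, all of size at most $s$.
Then, uniformly in the constraints,
\begin{equation}\label{eq:main}
 d(\cF)=d_{\cL_0}(\FF_q^\times)\,d_{\cL_1}(\FF_q)\dotsm d_{\cL_t}(\FF_q)+o(1)
 \qquad\text{and}\qquad
 \log_2|\cF|=\bigl(d(\cF)+o(1)\bigr)q.
\end{equation}
\end{theorem}

The theorem of Soe and Souza is contained in the case $k_1=\dotsb=k_t=1$.
Their proof, like related work of Semchankau~\cite{Sem} and of Semchankau and Shkredov~\cite{SemShk}, covers each set by a set of small Wiener norm and then applies a character sum estimate.
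Fourier coefficients do not control systems of higher complexity, so we argue differently.

We pass to an ultraproduct $K$ of finite fields, where each constraint is governed by a $\sigma$-algebra generated by the higher-order characters of Szegedy~\cite{Sz}.
Dilations act polynomially on these characters, and the curve $x\mapsto(x^{r_1},\dotsc,x^{r_t})$ is an orbit of $K^\times$.
A correlation between characters along the curve therefore produces an invariant positive definite function on a product of $K^\times$-modules.
Our main technical result, Theorem~\ref{thm:disjoint}, shows that this function is trivial in the absence of resonance.\footnote{For the module $K$ itself and the exponents $1$ and $-1$, disjointness of this kind was proved by Bj\"orklund and Fish~\cite{BF} in their work on Kloosterman sums over infinite fields.}
We deduce the independence of the $\sigma$-algebras in Section~\ref{sec:characters}, and Theorems~\ref{thm:inverse} and~\ref{thm:main} in Section~\ref{sec:independence}.
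The argument gives no explicit rate for the error terms.

\subsection{Resonant exponents}

Our final result shows that the hypothesis on the exponents is necessary in every characteristic.
It suffices to treat $t=2$ with $\cL_0$ empty, since any further constraints may be taken to be empty.

\begin{theorem}\label{thm:converse}
Given $(r_1,k_1)$ and $(r_2,k_2)$, there are $s$ and $q_0$ with the following property.
If $q\geq q_0$ and the two pairs resonate in the characteristic of $\FF_q$, then there are constraints $\cL_1,\cL_2$ of size at most $s$, consisting of homogeneous linear systems of complexity at most $k_1$ and $k_2$ respectively, such that
\[
 d(\cF)\geq d_{\cL_1}(\FF_q)\,d_{\cL_2}(\FF_q)+1/5.
\]
\end{theorem}

\section*{Methodology}

This paper was written by an AI system and uses no computer calculations.
Apart from textbook facts, the proofs rely on the removal lemma for linear systems, Szegedy's decomposition theorem, and the density Hales--Jewett theorem.
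All three are stated in Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $X\ll_s Y$ or $X=O_s(Y)$ if $|X|\leq CY$ for a constant $C$ depending only on $s$.
Averages are denoted by $\EE$, complex conjugation by $\cC$, and the binary entropy function by $H$.
For $\omega\in\{0,1\}^n$, let $|\omega|=\omega_1+\dotsb+\omega_n$.
We write $\Tr\colon\FF_q\to\FF_p$ for the trace to the prime field.

\subsection{Gowers norms}

For a function $f$ on a finite abelian group $G$, the Gowers norm is defined by
\[
 \|f\|_{U^n}^{2^n}=\EE_{x\in G,\,h\in G^n}\prod_{\omega\in\{0,1\}^n}\cC^{|\omega|}f(x+\omega\cdot h).
\]
We identify a system with its solution set $V\subseteq G^v$, where $G$ is $\FF_q$ or $\FF_q^\times$.
Put $\Lambda_V(f_1,\dotsc,f_v)=\EE_{x\in V}f_1(x_1)\dotsm f_v(x_v)$ and $\Lambda_V(f)=\Lambda_V(f,\dotsc,f)$.
The following is the generalised von Neumann inequality of~\cite{GT}.
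We include the proof because the exponents of a multiplicative system need not be invertible modulo $q-1$.

\begin{lemma}\label{lem:neumann}
Let $V$ be a system of size at most $s$ and complexity at most $k$, where $k\geq1$.
If $|f_l|\leq1$ for all $l$, then $|\Lambda_V(f_1,\dotsc,f_v)|\ll_{s,k}\min_l\|f_l\|_{U^{k+1}}$.
\end{lemma}

\begin{proof}
Write $G$ additively and fix $l$.
Let $w_0,\dotsc,w_k$ be the solutions of $\Theta x=0$ given by the definition of complexity, and let $a_j\neq0$ be the $l$-th entry of $w_j$.
In the linear case we take $a_j=1$, and in the multiplicative case we take integer vectors with entries $O_s(1)$.
The substitution $x\mapsto x+\sum_jh_jw_j$ preserves $V$ for all $h_j\in G$, and after it each factor other than $f_l$ is independent of some $h_j$.
Hence $k+1$ applications of the Cauchy--Schwarz inequality give
\[
 |\Lambda_V(f_1,\dotsc,f_v)|^{2^{k+1}}\leq
 \EE_{x\in V}\,\EE_{h^0,h^1\in G^{k+1}}\prod_\omega\cC^{|\omega|}f_l\Bigl(x_l+\sum_ja_jh_j^{\omega_j}\Bigr).
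\]
In the linear case we are done.
In the multiplicative case $G$ is cyclic, so each $a_jG$ has index $O_s(1)$, and $x_l$ is uniform on a coset of a subgroup containing $a_0G$.
The inner average is non-negative, so the right side is
\[
 \ll_{s,k}\EE_{z\in G,\,u\in G^{k+1}}\prod_j\ind_{a_jG}(u_j)\prod_\omega\cC^{|\omega|}f_l(z+\omega\cdot u).
\]
Write each $\ind_{a_jG}$ as an average of characters $\gamma$, and use $\gamma(u_j)=\gamma(z+u_j)\overline{\gamma(z)}$.
The Gowers--Cauchy--Schwarz inequality finishes the proof, since multiplication by a character preserves the $U^{k+1}$ norm.
\end{proof}

\subsection{Removal}

We use the removal lemma in the following form.

\begin{lemma}\label{lem:removal}
For every $s$ and $\eps>0$ there is $\delta>0$ such that the following holds for every $q$.
If $\cL$ is a constraint of size at most $s$ and $\Lambda_V(\ind_X)\leq\delta$ for all $V\in\cL$, then $X$ can be made $\cL$-free by deleting at most $\eps q$ elements.
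\end{lemma}

For linear systems this is due to Kr\'al', Serra, and Vena~\cite{KSV1} and to Shapira~\cite{Sha}, with $\delta$ independent of the field and of the coefficients.
Kr\'al', Serra, and Vena~\cite[Theorem 1]{KSV2} proved it in any finite abelian group for integer systems $\Theta x=b$ such that the greatest common divisor of the maximal minors of $\Theta$ is $1$.
This covers all multiplicative systems.
Indeed, let the rows of $\Theta'$ be a basis of the lattice of integer vectors in the rational row space of $\Theta$.
Then $\Theta'$ satisfies the condition on minors, and since $\FF_q^\times$ is cyclic, $V$ is a union of $O_s(1)$ sets of the form $\{x:\Theta'x=b'\}$.

\subsection{Ultraproducts and higher-order Fourier analysis}

Fix a non-principal ultrafilter on the positive integers, and write $\lim$ for limits along it.
An ultraproduct $G$ of finite abelian groups $G_n$ carries the Loeb probability measure $\mu$, which gives an ultraproduct of sets $X_n\subseteq G_n$ the measure $\lim|X_n|/|G_n|$.
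Up to null sets, every measurable set is such an ultraproduct, and every bounded measurable function is a limit of uniformly bounded functions on the $G_n$.
Fubini's theorem holds for the Loeb measures on the powers of $G$.
The Gowers norms and the forms $\Lambda_V$ extend to $G$, and Lemma~\ref{lem:neumann} remains true there.

The next theorem is due to Szegedy~\cite{Sz0,Sz}.
It is an analogue of the description of the Host--Kra factors as abelian extensions~\cite{HK}.

\begin{theorem}\label{thm:szegedy}
There are $\sigma$-algebras $\cZ_0\subseteq\cZ_1\subseteq\dotsb$ on $G$, with $\cZ_0$ trivial, such that the following hold.
\begin{enumerate}
\item[(i)] A bounded measurable $f$ has $\|f\|_{U^{k+1}}=0$ if and only if $\EE(f\mid\cZ_k)=0$.
\item[(ii)] For $k\geq1$, the space $L^2(\cZ_k)$ is the closed linear span of the \emph{characters of order $k$}.
These are the $\cZ_k$-measurable functions $\phi$ with $|\phi|=1$ such that $x\mapsto\phi(x+h)\overline{\phi(x)}$ is $\cZ_{k-1}$-measurable for every $h\in G$.
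\end{enumerate}
\end{theorem}

In~\cite[Section 3.5]{Sz}, part (ii) appears as a decomposition of $L^2(\cZ_k)$ into the spaces $\phi L^2(\cZ_{k-1})$.
This gives the form above, because $L^2(\cZ_{k-1})$ is spanned by functions of modulus $1$.\footnote{Part (ii) can also be obtained from the inverse theorem of Candela and Szegedy~\cite[Theorem 1.6]{CSz}, by which $\cZ_k$ is generated by morphisms from $G$ to compact $k$-step nilspaces. Such a nilspace is a principal bundle over a $(k-1)$-step nilspace, and the characters of a Borel fibre coordinate pull back to characters of order $k$.}
Part (i) determines $\cZ_k=\cZ_k(G)$ up to null sets.
Thus $\cZ_k$ is invariant under translations, and also under dilations if $G$ is the additive group of an ultraproduct of fields.

\subsection{Polynomial maps}

For a map $f$ between abelian groups, let $\Delta_hf(x)=f(x+h)-f(x)$.
We say that $f$ is \emph{polynomial of degree at most $n$} if $\Delta_{h_1}\dotsm\Delta_{h_{n+1}}f=0$ for all $h_1,\dotsc,h_{n+1}$.
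In that case $\Delta_{h_1}\dotsm\Delta_{h_n}f$ is a constant, which is additive in each $h_j$.
By the Leibniz rule, a product of polynomial maps into a ring is polynomial.

Let $K$ be an infinite field.
A set $E\subseteq K^n$ is \emph{thick} if it contains a translate of every finite set.

\begin{lemma}\label{lem:vanish}
Let $E\subseteq K^n$ be thick.
A polynomial map on $K^n$ that vanishes on $E$ outside finitely many hyperplanes is zero.
\end{lemma}

\begin{proof}
We first show that $E$ stays thick when $L$ hyperplanes are removed.
Given a finite set $S$, take a finite $T\subseteq K$ with $|T|>L|S|$, and a point $z$ with $z+T^n+S\subseteq E$.
The set $z+y+S$ meets the hyperplanes for at most $L|S||T|^{n-1}<|T|^n$ points $y\in T^n$, so it avoids them for some $y$.

We may thus assume that the map $f$ vanishes on $E$.
Each $\Delta_hf$ vanishes on the thick set $E\cap(E-h)$, so it is zero by induction on the degree.
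Hence $f$ is constant, and so it is zero.
\end{proof}

The density Hales--Jewett theorem of Furstenberg and Katznelson~\cite{FK} states that, for a finite set $\Sigma$, a real $\delta>0$, and all large $N$, every subset of $\Sigma^N$ of density at least $\delta$ contains a \emph{combinatorial line}.
This is a set of words obtained by letting a non-empty set of coordinates take a common value that ranges over $\Sigma$, while the other coordinates are fixed.

\begin{lemma}\label{lem:thick}
Let $E\subseteq K^n$ satisfy $\lambda E=E$ for all $\lambda\in K^\times$.
Suppose that there is $\delta>0$ with $\nu^n(E)\geq\delta$ for every finitely supported probability measure $\nu$ on $K$.
Then $E$ is thick.
\end{lemma}

\begin{proof}
Let $S\subseteq K$ be finite and non-empty, and let $N$ be large.
Choose greedily $\theta_1,\dotsc,\theta_N\in K$ with all non-empty subset sums non-zero.
If $w_1,\dotsc,w_N\in S^n$ are independent and uniform, then the $n$ coordinates of $\sum_j\theta_jw_j$ are independent and identically distributed.
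So this sum lies in $E$ with probability at least $\delta$.
A combinatorial line over the alphabet $S^n$ now gives $z+\theta S^n\subseteq E$ for some $z$ and some $\theta\neq0$.
Therefore $\theta^{-1}z+S^n\subseteq E$.
\end{proof}

\section{Constructions}\label{sec:constructions}

In this section we prove Theorem~\ref{thm:converse}.
Let $p$ be the characteristic of $\FF_q$, and put
\[
 S=\bigl\{z\in\FF_q:\Tr(z)/p\in[1/3,2/3]\pmod 1\bigr\},\qquad\sigma=|S|/q.
\]
The density $\sigma$ depends only on $p$, lies in $[2/7,2/3]$, and tends to $1/3$ as $p\to\infty$.
We build a constraint for which $\{y:y^a\in S\}$ is nearly extremal.
The first step is a bounded set of dilations that samples $S$ well from every starting point.

\begin{lemma}\label{lem:sampler}
For every integer $a\geq1$ and every $\eps>0$ there is $N$ such that, for all $q\geq N$, some non-empty $C\subseteq\FF_q^\times$ with $|C|\leq N$ satisfies
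\[
 |\{c\in C:c^az\in S\}|\leq(\sigma+\eps)|C|\qquad\text{for all }z\in\FF_q.
\]
\end{lemma}

\begin{proof}
Otherwise, take a counterexample for each $N$, and let $K$ be the ultraproduct of these fields.
Let $\psi$ be the limit of the characters $\exp(2\pi i\Tr(\cdot)/p)$, write $\sigma$ also for the limit of the densities, and let $I$ be the closed arc $\exp(2\pi i[1/3,2/3])$.
For every finite non-empty $C\subseteq K^\times$ there is $z_C\in K$ such that $\psi(c^az_C)\in I$ for at least $(\sigma+\eps)|C|$ elements $c\in C$.

Let $\tau_C$ be the law of the character $x\mapsto\psi(c^az_Cx)$ of the discrete group $K$, where $c\in C$ is uniform.
Let $\tau$ be a weak-$*$ limit point of $\tau_C$ along a F\o lner net of $K^\times$.
Then
\begin{equation}\label{eq:arc}
 \tau\{\xi:\xi(1)\in I\}\geq\sigma+\eps,
\end{equation}
and $\rho(x)=\int\xi(x)\,d\tau(\xi)$ is invariant under the group $\Gamma$ of non-zero $a$-th powers.

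We claim that $\rho$ is constant on $K^\times$.
Take $u,u'\in K^\times$, distinct $x_1,\dotsc,x_n\in K$, and signs $e_1,\dotsc,e_n$.
There is $y\in K$ with $x_j-y\in u\Gamma$ whenever $e_j=1$, and $x_j-y\in u'\Gamma$ whenever $e_j=-1$.
Indeed, in $\FF_q$ the number of such $y$ is $q\gcd(a,q-1)^{-n}+O_n(q^{1/2})$, by Weil's bound for multiplicative character sums~\cite[Theorem 5.41]{LN}.
For this $y$,
\[
 \frac n2\,|\rho(u)-\rho(u')|\leq\Bigl|\sum_je_j\rho(x_j-y)\Bigr|+\Bigl|\sum_je_j\Bigr|
 \leq\Bigl\|\sum_je_j\xi(x_j)\Bigr\|_{L^2(\tau)}+\Bigl|\sum_je_j\Bigr|.
\]
The right side has mean at most $2n^{1/2}$ over the choice of signs.
Letting $n\to\infty$ proves the claim.

The constant value $\theta$ lies in $[0,1]$, since $n+n(n-1)\theta=\|\sum_j\xi(x_j)\|_{L^2(\tau)}^2\geq0$ for all $n$.
So $\tau$ is a convex combination of the Haar measure and the point mass at the trivial character.
These give the event $\xi(1)\in I$ probabilities $\sigma$ and $0$ respectively, contradicting~\eqref{eq:arc}.
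\end{proof}

\begin{proposition}\label{prop:construction}
For all integers $a,k\geq1$ and every $\eps>0$ there is $s$ such that the following holds for large $q$.
If $a\in D_p(k)$ and $\lambda\in\FF_q^\times$, then there is a constraint $\cL$ of size at most $s$, consisting of homogeneous linear systems of complexity at most $k$, such that $B=\{y:\lambda y^a\in S\}$ is $\cL$-free and $d_\cL(\FF_q)\leq\sigma+2\eps$.
\end{proposition}

\begin{proof}
Take $C$ from Lemma~\ref{lem:sampler}, and let $n$ be large in terms of $a$, $k$, and $\eps$.
For $h\in\FF_q^n$ and $U\subseteq\{1,\dotsc,n\}$, write $h_U=\sum_{j\in U}h_j$.
Below, $T$ ranges over the subsets of size $k+1$.

We first count the arrays $(\ind_B(ch_T))_{c\in C,\,T}$ that arise as $h$ varies.
Since $y^a$ is a product of at most $k$ additive maps, $P(y)=\Tr(\lambda y^a)/p\in\RR/\ZZ$ is polynomial of degree at most $k$.
Thus
\[
 P(ch_T)=\sum_{U\subsetneq T}(-1)^{k-|U|}P(ch_U).
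\]
Represent the values $P(ch_U)$ with $c\in C$ and $|U|\leq k$ by a point of $[0,1)^D$, where $D=O(n^k)$.
The array is determined by the signs at this point of $L=O(n^{k+1})$ fixed affine functions, namely the sums above minus $j/3$, for integers $|j|\leq3\cdot2^{k+1}$.
Any $L$ affine functions on $\RR^D$ have at most $(2L+1)^D$ sign patterns, so there are at most $\exp(O(n^k\log n))$ arrays.

Choose $c_T\in C$ independently and uniformly, and put $\ell_T(h)=c_Th_T$.
By Lemma~\ref{lem:sampler} and Hoeffding's inequality, for a fixed array the probability that $\ell_T(h)\in B$ for more than $(\sigma+2\eps)\binom n{k+1}$ sets $T$ is at most $\exp(-2\eps^2\binom n{k+1})$.
By a union bound, we may fix the $c_T$ so that this happens for no $h$.

Let $\cL$ consist of the subspaces $\{(\ell_T(h))_{T\in\cT}:h\in\FF_q^n\}$, where $\cT$ ranges over the collections of more than $(\sigma+2\eps)\binom n{k+1}$ sets $T$.
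Then $B$ is $\cL$-free.
Each $\ell_T(h)$ is uniform when $h$ is uniform, so by averaging no set of density greater than $\sigma+2\eps$ is $\cL$-free.
To bound the complexity, fix $T$ and assign each $T'\neq T$ to some $j\in T\setminus T'$.
At the $j$-th basis vector, all forms assigned to $j$ vanish and $\ell_T$ does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $r=a_1r_1=a_2r_2$ with $a_i\in D_p(k_i)$.
For all but finitely many $p$ we can take $a_i\leq k_i$, so the $a_i$ may be chosen from a finite set independent of $q$.
As $0\notin S$, averaging gives $\lambda\in\FF_q^\times$ such that $A=\{x\in\FF_q^\times:\lambda x^r\in S\}$ has at least $\sigma q$ elements.
Let $\cL_i$ be given by Proposition~\ref{prop:construction} for $a_i$, $k_i$, $\lambda$, and $\eps=10^{-3}$.
Then $A^{r_i}\subseteq\{y:\lambda y^{a_i}\in S\}$ is $\cL_i$-free.
Since $\sigma-\sigma^2\geq10/49$, we get
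\[
 d(\cF)-d_{\cL_1}(\FF_q)\,d_{\cL_2}(\FF_q)\geq\sigma-(\sigma+2\eps)^2\geq1/5.\qedhere
\]
\end{proof}

\section{Disjointness theorem}\label{sec:disjoint}

Throughout this section $K$ is an infinite field of characteristic $p\geq0$.
We use the convention that $0^r=0$ for every non-zero integer $r$.

\begin{definition}
A \emph{module of degree at most $k$} is an abelian group $M$ on which $K^\times$ acts by automorphisms $m\mapsto[\lambda]m$ in such a way that, with $[0]=0$, the map $\lambda\mapsto[\lambda]$ from $K$ to $\End(M)$ is polynomial of degree at most $k$.
\end{definition}

Since $[\lambda\lambda']=[\lambda][\lambda']$, the map $y\mapsto[Q(y)]$ is polynomial whenever $Q$ is a product of linear forms on $K^n$.

\begin{theorem}\label{thm:disjoint}
Let $t\geq2$, let $M_i$ be a module of degree at most $k_i$ for $1\leq i\leq t$, and suppose that no two of the pairs $(r_i,k_i)$ resonate in characteristic $p$.
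Let $K^\times$ act on $M=M_1\times\dotsb\times M_t$ by
\[
 \lambda\star m=([\lambda^{r_1}]m_1,\dotsc,[\lambda^{r_t}]m_t).
\]
Let $\rho\colon M\to[0,1]$ be positive definite and invariant under this action, with $\rho(0)=1$.
Suppose that $\rho(m)=0$ whenever $m$ has both a zero and a non-zero coordinate.
Then $\rho(m)=0$ for all $m\neq0$.
\end{theorem}

We first turn non-resonance into a statement about the modules.
This needs a factorisation of multiplicative polynomial maps, which is known from the theory of polynomial functors; see Djament, Touz\'e, and Vespa~\cite{DTV}.

\begin{lemma}\label{lem:factor}
Let $\Omega$ be a field, and let $\chi\colon K\to\Omega$ be multiplicative and polynomial of degree exactly $n\geq1$.
Then $\chi=\iota_1\dotsm\iota_n$ for some field embeddings $\iota_j$ of $K$ into an extension of $\Omega$.
\end{lemma}

\begin{proof}
The multi-additive map $B(h)=\Delta_{h_1}\dotsm\Delta_{h_n}\chi(0)$ is non-zero and satisfies $B(\lambda h)=\chi(\lambda)B(h)$.
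It defines a non-zero $\Omega$-linear functional on the commutative ring $\Omega\otimes K^{\otimes n}$, with tensor products over $\ZZ$.
This functional vanishes on the ideal generated by the elements $1\otimes\lambda^{\otimes n}-\chi(\lambda)\otimes1$, so that ideal lies in a maximal ideal.
The quotient by the maximal ideal is an extension of $\Omega$, and the $n$ tensor factors give the embeddings.
\end{proof}

\begin{lemma}\label{lem:separate}
In the setting of Theorem~\ref{thm:disjoint}, suppose that $r_1,r_2>0$.
Then some element of the group ring $R=\ZZ[K^\times]$ acts through $\star$ as the identity on $M_1$ and as zero on $M_2$.
\end{lemma}

\begin{proof}
Let $R_i\subseteq\End(M_i)$ be the commutative ring generated by the maps $[\lambda]$, and let $\alpha_i\colon R\to R_i$ send $\lambda$ to $[\lambda^{r_i}]$.
It suffices to show that $\ker\alpha_1+\ker\alpha_2=R$.
If not, there is a ring homomorphism from $R$ to an algebraically closed field $\Omega$ that factors through both $\alpha_1(R)$ and $\alpha_2(R)$.
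As $R_i$ is integral over $\alpha_i(R)$, it extends to a homomorphism $R_i\to\Omega$.
Let $\chi_i(\lambda)$ be the image of $[\lambda]$.
Then $\chi_i$ is multiplicative, non-constant, and polynomial of degree at most $k_i$, and
\begin{equation}\label{eq:characters}
 \chi_1^{r_1}=\chi_2^{r_2}.
\end{equation}

By Lemma~\ref{lem:factor}, after enlarging $\Omega$, each $\chi_i$ is a product of at most $k_i$ embeddings.
If $p>0$, call two of these embeddings equivalent when one is the $p^e$-th power of the other for some $e\geq0$.
If $p=0$, call them equivalent when they are equal.
Choose one representative $\gamma_l$ from each class, in such a way that every member of the class is $\gamma_l^{p^e}$ with $e\geq0$ when $p>0$.
Then
\[
 \chi_1=\prod_l\gamma_l^{a_l},\qquad\chi_2=\prod_l\gamma_l^{b_l},
\]
with $a_l\in D_p(k_1)\cup\{0\}$ and $b_l\in D_p(k_2)\cup\{0\}$.

The functions $\gamma_l$ are algebraically independent over $\Omega$.
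Otherwise, by Artin's theorem~\cite[Chapter VI, Theorem 12.1]{Lang}, they would satisfy a non-zero additive polynomial.
This would be a linear relation among the embeddings $\gamma_l^{p^e}$, or among the $\gamma_l$ if $p=0$.
These embeddings are distinct, as $K$ is infinite, so such a relation contradicts the linear independence of characters.
Now~\eqref{eq:characters} gives $a_lr_1=b_lr_2$ for all $l$.
Some $a_l$ is non-zero, so $(r_1,k_1)$ and $(r_2,k_2)$ resonate, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
Suppose that $m\neq0$ and $\delta=\rho(m)>0$.
Then every $m_i$ is non-zero.
Define $f=(f_1,\dotsc,f_t)\colon K\to M$ by $f_i(\lambda)=[\lambda^{r_i}]m_i$, so that $\rho(f(\lambda))\geq\delta$ for all $\lambda\in K$.
For $n\geq1$ and $y=(y_j^0,y_j^1)_{1\leq j\leq n}\in K^{2n}$, write
\[
 y_\omega=\sum_jy_j^{\omega_j},\qquad h_j=y_j^1-y_j^0,\qquad
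 \square f(y)=\sum_{\omega\in\{0,1\}^n}(-1)^{n-|\omega|}f(y_\omega).
\]
Thus $\square f(y)$ is the value of $\Delta_{h_1}\dotsm\Delta_{h_n}f$ at $\sum_jy_j^0$.

By Bochner's theorem, $\rho=\int\xi\,d\tau(\xi)$ for a probability measure $\tau$ on the characters of the discrete group $M$.
Let the $2n$ coordinates of $y$ be independent, with a common finitely supported law $\nu$.
For each $\xi$, repeated use of the Cauchy--Schwarz inequality gives
\[
 \EE\,\xi(\square f(y))\geq\bigl|\EE\,\xi\bigl(f(y_1^0+\dotsb+y_n^0)\bigr)\bigr|^{2^n}.
\]
Integrating over $\xi$ and applying Jensen's inequality, we obtain
\begin{equation}\label{eq:box}
 \EE\,\rho(\square f(y))\geq\delta^{2^n}\qquad\text{for every }\nu.
\end{equation}
The sets $E_i=\{y\in K^{2n}:\square f_i(y)=0\}$ are invariant under dilations, because $\square f_i(\lambda y)=[\lambda^{r_i}]\square f_i(y)$.

\smallskip
\emph{Case 1: the exponents do not all have the same sign.}
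Say $r_1>0>r_2$.
Then $f_1$ is polynomial, and we take $n$ larger than its degree.
The first coordinate of $\square f(y)$ is then zero, so $\rho(\square f(y))=0$ unless $y\in E_2$.
By~\eqref{eq:box} and Lemma~\ref{lem:thick}, the set $E_2$ is thick.
Consider the polynomial map
\[
 P(y)=\sum_\omega(-1)^{n-|\omega|}\Bigl[\prod_{\omega'\neq\omega}y_{\omega'}^{|r_2|}\Bigr]m_2.
\]
Away from the hyperplanes $y_\omega=0$ it equals $[\prod_\omega y_\omega^{|r_2|}]\square f_2(y)$.
Hence $P=0$ by Lemma~\ref{lem:vanish}.
Now take all $y_j^0=0$, and take $y_1^1,\dotsc,y_n^1$ with all non-empty subset sums non-zero.
Only the term $\omega=0$ survives, so $P(y)=\pm[c]m_2$ for some $c\in K^\times$.
This contradicts $m_2\neq0$.

\smallskip
\emph{Case 2: the exponents all have the same sign.}
Negating every $r_i$ preserves the hypotheses, so assume that they are positive.
Then $f$ is polynomial, and it is non-constant as $f(0)=0$ and $f(1)=m$.
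Let $n$ be its exact degree.
We have $\square f(y)=B(h)$, where $B=(B_1,\dotsc,B_t)$ is a non-zero multi-additive map with $B(\lambda h)=\lambda\star B(h)$.
Say $B_1\neq0$.
Take the element $u\in R$ given by Lemma~\ref{lem:separate}, and write it as a formal sum of $\lambda_1,\dotsc,\lambda_L\in K^\times$ with signs $e_1,\dotsc,e_L$.
Then $u\star B(h)=\sum_le_lB(\lambda_lh)$.
We claim that
\begin{equation}\label{eq:claim}
 \EE\,\rho(u\star B(h))\geq\delta^{2^nL}\qquad\text{for every }\nu.
\end{equation}

The proof adapts the fact that the bias of a multilinear form cannot decrease under restriction to a subspace; compare Lovett~\cite{Lov}.
For $z_1,\dotsc,z_n\in K^L$, put
\[
 \widetilde B(z_1,\dotsc,z_n)=\sum_le_lB(z_{1,l},\dotsc,z_{n,l}).
\]
For a finitely supported probability measure $\kappa$ on $K^L$, let $b(\kappa)=\EE\,\rho(\widetilde B(z_1,\dotsc,z_n))$, where the $z_j$ are independent and each is the difference of two independent samples from $\kappa$.
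For fixed $\xi$, and with the other variables fixed, $\xi\circ\widetilde B$ is a character $\gamma$ of $z_j$, and its mean is $|\widehat\kappa(\gamma)|^2$.
This mean cannot increase when $\kappa$ is convolved with another probability measure $\kappa'$.
Changing the law of one $z_j$ at a time, we get $b(\kappa)\geq b(\kappa*\kappa')$.

Let $\kappa$ be the image of $\nu$ under $x\mapsto(\lambda_1x,\dotsc,\lambda_Lx)$, so that $b(\kappa)$ is the left side of~\eqref{eq:claim}.
Given $\eps>0$, take the uniform measure $\nu'$ on a suitable F\o lner set of $(K,+)$, so that $\kappa'=(\nu')^L$ satisfies $\|\kappa*\kappa'-\kappa'\|_1\leq\eps$.
Then $b(\kappa)\geq b(\kappa')-2n\eps$.
Let $\beta(\xi)$ be the mean of $\xi(B(h))$ when $\nu'$ is used in place of $\nu$.
It is real and non-negative, by the computation in the previous paragraph.
Since $\kappa'$ is a product measure, Jensen's inequality and~\eqref{eq:box} give
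\[
 b(\kappa')=\int\beta^L\,d\tau\geq\Bigl(\int\beta\,d\tau\Bigr)^L\geq\delta^{2^nL}.
\]
Letting $\eps\to0$ proves~\eqref{eq:claim}.

The first two coordinates of $u\star B(h)$ are $B_1(h)$ and $0$, so $\rho(u\star B(h))=0$ unless $y\in E_1$.
By~\eqref{eq:claim} and Lemma~\ref{lem:thick}, the set $E_1$ is thick.
The polynomial map $\square f_1$ is then zero by Lemma~\ref{lem:vanish}, which contradicts $B_1\neq0$.
\end{proof}

\section{Higher-order characters}\label{sec:characters}

Let $G$ be an ultraproduct of finite abelian groups, and let $k\geq1$.
The characters of order $k$ form a group under multiplication.
Its quotient by the $\cZ_{k-1}$-measurable ones is Szegedy's \emph{dual group of order $k$}, which we write additively and denote by $M_k(G)$.
By definition, translating a character does not change its class.
The following dichotomy is also from~\cite{Sz}.

\begin{lemma}\label{lem:dichotomy}
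If a character $\phi$ of order $k$ has non-zero class, then $\EE(\phi\mid\cZ_{k-1})=0$.
In particular, characters in different classes are orthogonal.
\end{lemma}

\begin{proof}
Let $g=\EE(\phi\mid\cZ_{k-1})$.
Conditional expectation commutes with translations and with multiplication by bounded $\cZ_{k-1}$-measurable functions.
So for each $h$ we have $g(x+h)=\phi(x+h)\overline{\phi(x)}g(x)$ for almost all $x$.
By Fubini's theorem $g\overline\phi$ is constant.
If this constant is non-zero, then $\phi$ is $\cZ_{k-1}$-measurable.
\end{proof}

Now let $K$ be an ultraproduct of finite fields whose orders tend to infinity.
If $m\in M_k(K)$ is the class of $\phi$ and $\lambda\in K$, let $[\lambda]m$ be the class of $x\mapsto\phi(\lambda x)$.
In particular, $[0]m=0$.

\begin{lemma}\label{lem:module}
The group $M_k(K)$ is a module of degree at most $k$.
For every $m\neq0$ and every integer $r\neq0$, the set $\{[\lambda^r]m:\lambda\in K^\times\}$ is infinite.
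\end{lemma}

\begin{proof}
Let $\phi$ represent a class $m$.
Fix $\lambda\in K$ and $\eta\in K^{k+1}$, and put $\lambda_\omega=\lambda+\omega\cdot\eta$.
In the integral defining the Gowers norm, replace $(x,h)$ by $(x+\lambda y,h+\eta y)$ and integrate over $y$.
By Theorem~\ref{thm:szegedy}(i) and Fubini's theorem,
\[
 0<\|\phi\|_{U^{k+1}}^{2^{k+1}}=\iint\Bigl(\int\prod_\omega\cC^{|\omega|}\phi(x+\omega\cdot h+\lambda_\omega y)\,dy\Bigr)dx\,dh.
\]
So the inner integral is non-zero for some $(x,h)$.
Its integrand is a character of order $k$ in $y$, with class $\sum_\omega(-1)^{|\omega|}[\lambda_\omega]m$.
This class is zero by Lemma~\ref{lem:dichotomy}, which proves the first statement.

If the set in the second statement is finite, then there is $N\geq1$ with $[\lambda^N]m=m$ for all $\lambda\neq0$.
By Lemma~\ref{lem:vanish}, the polynomial map $\lambda\mapsto[\lambda^N]m-m$ also vanishes at $0$, so $m=0$.
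\end{proof}

The next theorem plays the part that the Weil bound for mixed character sums plays in~\cite{SS}.
It is convenient to set $G_0=K^\times$ and $r_0=1$, and $G_i=(K,+)$ for $i\geq1$.
The Loeb measures on $K$ and $K^\times$ agree, as $\{0\}$ is null.

\begin{theorem}\label{thm:factors}
Let $k_0,\dotsc,k_t\geq0$, and suppose that no two of $(r_1,k_1),\dotsc,(r_t,k_t)$ resonate in the characteristic of $K$.
If $f_i$ is bounded and $\cZ_{k_i}(G_i)$-measurable for $0\leq i\leq t$, then
\begin{equation}\label{eq:factors}
 \int\prod_{i=0}^tf_i(x^{r_i})\,d\mu(x)=\prod_{i=0}^t\int f_i\,d\mu.
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $k_0+\dotsb+k_t$, noting that lowering any $k_i$ preserves non-resonance.
If $k_i=0$ then $f_i$ is constant, so only the indices in $J=\{i:k_i\geq1\}$ matter.
There is nothing to prove if $J\subseteq\{0\}$.

The image of $\mu$ under $x\mapsto x^{r_i}$ has a density $w_i\leq|r_i|$.
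So both sides of~\eqref{eq:factors} are continuous in $f_i\in L^2$ when the other functions are bounded.
By Theorem~\ref{thm:szegedy}(ii), we may therefore assume that $f_i=\phi_i$ is a character of order $k_i$ for each $i\in J$.
Let $m\in M=\prod_{i\in J}M_{k_i}(G_i)$ be the tuple of their classes, and write
\[
 \Phi_m(x)=\prod_{i\in J}\phi_i(x^{r_i}).
\]
If some $m_i$ is zero, the induction hypothesis applies.
Otherwise the right side of~\eqref{eq:factors} vanishes by Lemma~\ref{lem:dichotomy}, and we must show that $\int\Phi_m\,d\mu=0$.

Suppose first that $J=\{i\}$.
For every $\lambda\neq0$ we have $\int\Phi_m\,d\mu=\int\phi_i(\lambda^{r_i}y)w_i(y)\,d\mu(y)$.
By Lemmas~\ref{lem:dichotomy} and~\ref{lem:module}, the functions $y\mapsto\phi_i(\lambda^{r_i}y)$ include an infinite orthonormal family.
Bessel's inequality shows that the common value is zero.

Now let $|J|\geq2$.
Let $\cY$ be the $\sigma$-algebra generated by the pullbacks of $\cZ_{k_i-1}(G_i)$ under $x\mapsto x^{r_i}$, for $i\in J$.
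For every $m\in M$, define
\[
 \rho(m)=\int|\EE(\Phi_m\mid\cY)|^2\,d\mu\in[0,1].
\]
Changing the representatives $\phi_i$ multiplies $\Phi_m$ by a $\cY$-measurable function of modulus $1$.
Thus $\rho$ is well defined and $\rho(0)=1$.
It has three further properties.
\begin{enumerate}
\item[(a)] It is positive definite.
For $m,m'$ ranging over a finite set, the matrix with entries $\EE(\Phi_m\overline{\Phi_{m'}}\mid\cY)$ is positive semidefinite almost everywhere.
So is its entrywise product with its conjugate, and the integral of that product has entries $\rho(m-m')$.
\item[(b)] It is invariant under the action $\star$ of $K^\times$ that sends $m_i$ to $[\lambda^{r_i}]m_i$ for $i\geq1$ and fixes $m_0$.
Indeed, the map $x\mapsto\lambda x$ preserves $\mu$ and $\cY$, and it is a translation of $G_0$.
So $\Phi_m(\lambda x)$ is a valid choice of $\Phi_{\lambda\star m}(x)$.
\item[(c)] It vanishes at $m$ if $m_j=0$ and $m_l\neq0$ for some $j,l\in J$.
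To see this, let $g_i$ be bounded and $\cZ_{k_i-1}(G_i)$-measurable.
The induction hypothesis with $k_j$ lowered by one, and Lemma~\ref{lem:dichotomy} for $\phi_l$, give
\[
 \int\Phi_m(x)\prod_{i\in J}g_i(x^{r_i})\,d\mu(x)=\prod_{i\in J}\int\phi_ig_i\,d\mu=0.
\]
The products $\prod_ig_i(x^{r_i})$ span a dense subspace of $L^2(\cY)$, so $\rho(m)=0$.
\end{enumerate}

Return to our tuple $m$, whose coordinates are all non-zero.
If $0\notin J$, then Lemma~\ref{lem:module} and Theorem~\ref{thm:disjoint} give $\rho(m)=0$, so $\int\Phi_m\,d\mu=0$.
If $0\in J$, note that the orbit of $m$ is infinite by Lemma~\ref{lem:module}, and that all its members have the same coordinate $m_0$.
By (c), $\rho$ vanishes on the difference of any two distinct members.
Hence the functions $x\mapsto\Phi_m(\lambda x)$ include an infinite orthonormal family.
They all have the same integral, which is zero by Bessel's inequality.
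\end{proof}

\section{Asymptotic independence}\label{sec:independence}

We now prove Theorems~\ref{thm:main} and~\ref{thm:inverse}.
Put $r_0=1$ and $k_0=s$, so that $\cL_0$ has complexity at most $k_0$.
We first enclose each free set in a structured set that is not too large.

\begin{lemma}\label{lem:hull}
Let $\cL^{(n)}$ be constraints of bounded size and complexity at most $k$, where $k\geq1$, on groups $G^{(n)}$ with ultraproduct $G$.
If $X\subseteq G$ is an ultraproduct of $\cL^{(n)}$-free sets, then there is $W\in\cZ_k(G)$ with $\mu(X\setminus W)=0$ and $\mu(W)\leq\lim d_{\cL^{(n)}}(G^{(n)})$.
\end{lemma}

\begin{proof}
Let $g=\EE(\ind_X\mid\cZ_k)$ and $W=\{g>0\}$.
Then $\mu(X\setminus W)=\int_{G\setminus W}g\,d\mu=0$.
Let $V$ be an ultraproduct of systems in the $\cL^{(n)}$.
Since $\|\ind_X-g\|_{U^{k+1}}=0$, Lemma~\ref{lem:neumann} gives $\Lambda_V(g)=\Lambda_V(\ind_X)=0$.
As $g\geq0$, it follows that $\Lambda_V(\ind_W)=0$.
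Up to a null set, $W$ is an ultraproduct of sets $W^{(n)}$, and the bound on $\mu(W)$ follows by applying Lemma~\ref{lem:removal} to these sets.
\end{proof}

The passage from extremal densities to enumeration is familiar from the container method~\cite{ST}.
Here a sampling argument suffices.

\begin{lemma}\label{lem:popular}
Fix $0<\eta<1/4$, and let $\cF$ be as in Theorem~\ref{thm:main}.
For large $q$, every non-empty $\cF'\subseteq\cF$ has a subfamily $\cG$ with $|\cG|\geq2^{-(t+1)H(2\eta)q}|\cF'|$ such that the set $C$ of points lying in more than $\eta|\cG|$ members of $\cG$ has $|C|\leq(d(\cF)+o(1))q$.
\end{lemma}

\begin{proof}
Given $A\in\cF'$ and $0\leq i\leq t$, form $T_i\subseteq A^{r_i}$ by keeping each element independently with probability $\eta$.
The values of $\ind_{A^{r_i}}-\eta^{-1}\ind_{T_i}$ are independent, have mean zero, and are bounded by $\eta^{-1}$.
A proportion $O(1/q)$ of the cubes $(x+\omega\cdot h)_\omega$ have a repeated vertex, so
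\[
 \EE\,\|\ind_{A^{r_i}}-\eta^{-1}\ind_{T_i}\|_{U^{k_i+1}}^{2^{k_i+1}}\ll_{\eta,k_i}1/q.
\]
Here the norm is taken in $\FF_q^\times$ when $i=0$.
By Markov's inequality, we can fix $T_i$ with $|T_i|\leq2\eta q$ for which this norm is $o(1)$.
There are at most $2^{(t+1)H(2\eta)q}$ possible tuples $(T_0,\dotsc,T_t)$.
Let $\cG$ consist of the sets $A$ assigned to the most common tuple.

Let $g_i$ be the average of $\ind_{A^{r_i}}$ over $A\in\cG$.
By the triangle inequality, $\|g_i-\ind_{A^{r_i}}\|_{U^{k_i+1}}=o(1)$ for each $A\in\cG$.
So $\Lambda_V(g_i)=o(1)$ for all $V\in\cL_i$, by Lemma~\ref{lem:neumann}.
Since $\ind_{C^{r_i}}\leq\eta^{-1}g_i$, Lemma~\ref{lem:removal} makes $C^{r_i}$ an $\cL_i$-free set after $o(q)$ deletions.
Deleting the $o(q)$ preimages of these elements from $C$, for each $i$, leaves a member of $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the first estimate in~\eqref{eq:main} fails by a fixed amount along a sequence of fields and constraints.
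Let $K$ be the ultraproduct of the fields, and let $d_i$ be the limit of the extremal densities for $\cL_i$.
The characteristic of $K$ is either that of some field in the sequence, or zero.
Since $D_0(k)\subseteq D_p(k)$ for every $p$, in either case no two of the pairs resonate in the characteristic of $K$.

For the upper bound, let $A$ be the ultraproduct of largest members of the families $\cF$.
Lemma~\ref{lem:hull} gives sets $W_i\in\cZ_{k_i}(G_i)$ with $\mu(W_i)\leq d_i$ that contain $A^{r_i}$ up to null sets.
Preimages of null sets under $x\mapsto x^{r_i}$ are null, so Theorem~\ref{thm:factors} gives
\[
 \lim d(\cF)=\mu(A)\leq\int\prod_{i=0}^t\ind_{W_i}(x^{r_i})\,d\mu(x)=\prod_{i=0}^t\mu(W_i)\leq\prod_{i=0}^td_i.
\]

For the lower bound, let $X_i$ be an ultraproduct of largest $\cL_i$-free sets, so that $\mu(X_i)=d_i$.
By Lemma~\ref{lem:hull}, it differs by a null set from a member of $\cZ_{k_i}(G_i)$.
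By Theorem~\ref{thm:factors}, the set
\[
 \{x\in K^\times:x^{r_i}\in X_i\text{ for }0\leq i\leq t\}
\]
has measure $\prod_id_i$, and it is an ultraproduct of members of the families $\cF$.
Thus $\lim d(\cF)=\prod_id_i$, a contradiction.

We turn to the enumeration.
The family $\cF$ is closed under taking subsets, so $\log_2|\cF|\geq d(\cF)q$.
Conversely, apply Lemma~\ref{lem:popular} with $\cF'=\cF$.
Subadditivity of entropy, for a uniformly random member of $\cG$, gives $\log_2|\cG|\leq|C|+H(\eta)q$.
Hence
\[
 q^{-1}\log_2|\cF|\leq d(\cF)+H(\eta)+(t+1)H(2\eta)+o(1),
\]
and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Let $\cF$ be the family~\eqref{eq:family} with $(r_1,r_2)=(1,-1)$, with $\cL_1=\cL_2=\cL$, and with $\cL_0$ empty.
These exponents never resonate and $\cF_\cL^\times\subseteq\cF$, so $d(\cF_\cL^\times)\leq d(\cF)=d_\cL(\FF_q)^2+o(1)$.
In the lower bound above we may take $X_1=X_2$, and the resulting sets are self-inverse.
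This proves the first estimate.

Taking self-inverse subsets of a largest member gives $\log_2|\cF_\cL^\times|\geq d(\cF_\cL^\times)q/2$.
For the upper bound, apply Lemma~\ref{lem:popular} with $\cF'=\cF_\cL^\times$, and note that $C=C^{-1}$.
A member of $\cG$ is determined by which pairs $\{x,x^{-1}\}$ it contains, and at most $|C|/2+1$ of these pairs lie in $C$.
Therefore $\log_2|\cG|\leq|C|/2+1+H(\eta)q$, and we conclude as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} K. Benjamin, \emph{Sum-free sets which are closed under multiplicative inverses}, Online J. Anal. Comb. 16 (2021).

\bibitem{BHS} P.-Y. Bienvenu, F. Hennecart, and I. Shkredov, \emph{A note on the set $A(A+A)$}, Mosc. J. Comb. Number Theory 8 (2019).

\bibitem{BF} M. Bj\"orklund and A. Fish, \emph{Dynamics of multiplicative groups over fields and F\o lner--Kloosterman sums}, preprint.

\bibitem{BB} R. C. Bose and R. C. Burton, \emph{A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes}, J. Combin. Theory 1 (1966).

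\bibitem{CSi} P. Candela and O. Sisask, \emph{Convergence results for systems of linear forms on cyclic groups and periodic nilsequences}, SIAM J. Discrete Math. 28 (2014).

\bibitem{CSz} P. Candela and B. Szegedy, \emph{Regularity and inverse theorems for uniformity norms on compact abelian groups and nilmanifolds}, J. Reine Angew. Math. 789 (2022).

\bibitem{DTV} A. Djament, A. Touz\'e, and C. Vespa, \emph{D\'ecompositions \`a la Steinberg sur une cat\'egorie additive}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{A density version of the Hales--Jewett theorem}, J. Anal. Math. 57 (1991).

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010).

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005).

\bibitem{KSV1} D. Kr\'al', O. Serra, and L. Vena, \emph{A removal lemma for systems of linear equations over finite fields}, Israel J. Math. 187 (2012).

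\bibitem{KSV2} D. Kr\'al', O. Serra, and L. Vena, \emph{On the removal lemma for linear systems over abelian groups}, European J. Combin. 34 (2013).

\bibitem{Lang} S. Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, second edition, Cambridge University Press, 1997.

\bibitem{Lov} S. Lovett, \emph{The analytic rank of tensors and its applications}, Discrete Anal. (2019).

\bibitem{ST} D. Saxton and A. Thomason, \emph{Online containers for hypergraphs, with applications to linear equations}, J. Combin. Theory Ser. B 121 (2016).

\bibitem{Sem} A. Semchankau, \emph{A new bound for $A(A+A)$ for large sets}, arXiv:2011.11468.

\bibitem{SemShk} A. Semchankau and I. Shkredov, \emph{Structure theory of set addition with two operations}, arXiv:2601.12457.

\bibitem{Sha} A. Shapira, \emph{A proof of Green's conjecture regarding the removal properties of sets of linear equations}, J. Lond. Math. Soc. 81 (2010).

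\bibitem{SS} A. O. Soe and V. Souza, \emph{Asymptotic independence of solution-free constraints over finite fields}, arXiv:2611.40490.

\bibitem{Sz0} B. Szegedy, \emph{Higher order Fourier analysis as an algebraic theory I}, arXiv:0903.0897.

\bibitem{Sz} B. Szegedy, \emph{On higher order Fourier analysis}, arXiv:1203.2260.

\end{thebibliography}

\end{document}
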